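# Minimax quantiles, minimax risks and two-point bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many examples, the minimax $(1-\delta)$th quantile of a loss is of the order of the minimax risk plus a term coming from Le Cam's two-point method. We determine when this must happen in convex problems. In the Gaussian location model, the decomposition holds for every convex parameter set and every norm, with universal constants, and one estimator attains it for all $\delta\le1/2$. For independent observations from a convex class of distributions, the lower bound persists but the upper bound can fail. We show that the largest possible gap is of order
$$1\vee\min\Bigl\{\frac{t}{\log(et)},\ \sqrt{\frac nt},\ \log^{1/3}(eL)\Bigr\},$$
where $n$ is the sample size, $t=\log(1/\delta)$, and $L$ bounds the likelihood ratios with respect to one member of the class. The upper bounds use reverse hypercontractivity to turn an arbitrary estimator into a list of candidates, one of which is accurate with high probability.

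## 1 Introduction

A bound on the minimax risk describes the average error of the best estimator. It says little about the error on an event of small probability $\delta$, which is what matters when a guarantee is needed with high confidence. For this reason, Ma, Verchand and Samworth (2024), henceforth MVS, studied the *minimax quantile* $\mathcal M(\delta)$. This is the smallest error that an estimator can guarantee with probability $1-\delta$, uniformly over the model.

Their Theorem 8 converts risk lower bounds into quantile lower bounds. For a pseudo-metric loss, it states that if a subset of the parameter space has diameter $D>0$ and minimax risk at least $\Delta$, then
$$\mathcal M(\delta)\ge\epsilon D\qquad\text{whenever}\qquad\delta<\frac{\Delta-\epsilon D}{(1+\epsilon)D}.$$
To be useful, the risk bound must therefore be local, with $\Delta$ comparable to $D$. The level $\delta$ must also be small, although their Proposition 9 raises it to any constant below $1/2$ at the price of a change in sample size. The dependence on $\delta$ comes separately, from a two-point lemma, and the matching upper bounds are proved one problem at a time.

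For example, to estimate the mean of $\mathsf N_d(\theta,I_d)$ in Euclidean norm, $\mathcal M(\delta)$ is of order $\sqrt d+\sqrt{\log(1/\delta)}$. MVS observed that several of their examples share this form:
$$\text{minimax quantile}\ \asymp\ \text{minimax risk}\ +\ \text{two-point bound at level }\delta.\tag{1}$$
We ask whether (1) is a general law. The difficulty is that nothing is known about an estimator attaining the minimax risk in a general problem. In particular, there is no reason for its loss to concentrate.

Section 2 contains our answers. Theorem 1 proves (1) in the Gaussian location model, for every convex parameter set and every seminorm. In this setting it strengthens Theorem 8 of MVS in three ways:

- the global minimax risk replaces the local one;
- all $\delta\in(0,1)$ are covered, with optimal dependence on $1-\delta$;
- there is a matching upper bound, with the best possible leading constant.

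Proposition 3 treats arbitrary parameter sets, where composite hypotheses must replace the two points.

The natural conjecture is then that (1) holds for every convex class of distributions and every affine parameter. Theorem 4 proves the lower bound in this generality, and the upper bound up to an explicit factor, which is bounded when likelihood ratios are bounded. Theorem 5 shows that this factor is of the correct order for every sample size, quantile level and likelihood ratio bound. Thus the conjecture is false, and we know exactly how badly it can fail.

Section 3 gives two examples and Section 4 contains the proofs. Standard tools and an auxiliary inequality are in the Appendix. Our lower bounds use convexity, so they do not replace those of MVS in arbitrary models. Our estimators are not computationally efficient.

### 1.1 Related work

Chhor, Klopp and Tsybakov (2024) independently obtained a conversion similar to that of MVS. More recently, Bongole et al. (2026) extended the quantile versions of Le Cam's and Fano's methods to interactive problems. Esposito (2026) derived these methods, and sharper ones, from a Neyman–Pearson converse. The general results in these papers are lower bounds, and tightness is established for particular models or for symmetric exact recovery.

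Special cases of (1) are known. For a *real-valued* affine parameter, a modulus of continuity alone determines the answer (Donoho and Liu, 1991; Donoho, 1994; Juditsky and Nemirovski, 2009; Polyanskiy and Wu, 2021). For an *unconstrained* Gaussian mean, see Depersin and Lecué (2022) and El Hanchi, Maddison and Erdogdu (2024). Heavy-tailed means in general norms are studied by Lugosi and Mendelson (2019). For *Euclidean* loss over convex or star-shaped sets, Neykov (2023) and Prasadan and Neykov (2024) characterise the risk by local entropy, using estimators with exponential tail bounds. We know of no earlier result that allows both the constraint and the norm to be arbitrary, or that quantifies the failure of (1) in convex models.

The usual generic route to high confidence is to aggregate of order $\log(1/\delta)$ independent estimates (Nemirovski and Yudin, 1983; Hsu and Sabato, 2016). Its cost is multiplicative, whereas (1) requires an additive cost.

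Our proofs borrow several ideas. Trading a constant error probability for a list goes back to the blowing-up method (Ahlswede, Gács and Körner, 1976). Liu, van Handel and Verdú (2020) refined that method using reverse hypercontractivity, which is due to Borell (1982) and was developed for general product spaces by Mossel, Oleszkiewicz and Sen (2013). Selection by tests between convex sets is due to Le Cam (1986) and Birgé (1983). Our adaptation to $\delta$ follows the Lepski-type argument of Devroye et al. (2016).

### 1.2 Notation

We write $[n]=\{1,\dots,n\}$, and use $\vee$ and $\wedge$ for maximum and minimum. The letters $c,C$ denote positive universal constants, which may change between occurrences. The symbols $\lesssim,\gtrsim,\asymp$ hide such constants, and a subscript indicates further dependence. The standard normal distribution function is $\Phi$, and $z_\delta=\Phi^{-1}(1-\delta)\vee0$. The Hellinger distance is given by $\mathrm H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2\in[0,2]$. We write $Pf=\int f\,dP$.

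## 2 Problem setup and main results

Let $(\mathcal V,\|\cdot\|)$ be a separable seminormed space. To each distribution $P$ in a model we attach a parameter $\theta=\theta(P)\in\mathcal V$, and $\Theta$ denotes the set of these parameters. We assume that $\Theta$ has non-zero diameter. For $\delta\in(0,1)$, the minimax quantile and minimax risk are
$$\mathcal M(\delta)=\inf_{\hat\theta}\sup_P\inf\bigl\{r\ge0:\mathbb P_P(\|\hat\theta-\theta\|>r)\le\delta\bigr\},\qquad\mathcal R=\inf_{\hat\theta}\sup_P\mathbb E_P\|\hat\theta-\theta\|.$$
Markov's inequality gives $\mathcal M(\delta)\le\mathcal R/\delta$. Quantiles commute with continuous increasing functions, so our results also cover losses such as $\|\cdot\|^2$.

Our estimators take values in $\mathcal V$ and may be randomised. MVS use non-randomised, $\Theta$-valued estimators. By Lemma 9, that restriction affects only the constants in Theorems 1, 4 and 5.

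We begin with the Gaussian model. Let $\Theta\subseteq\mathbb R^d$ be convex, let $\|\cdot\|$ be any seminorm on $\mathbb R^d$, and suppose that we observe $Y\sim\mathsf N_d(\theta,I_d)$. A sample of size $n$ with known positive definite covariance reduces to this case by sufficiency and a linear change of variables. Define the modulus of continuity
$$\omega(u)=\sup\{\|\theta-\theta'\|:\theta,\theta'\in\Theta,\ \|\theta-\theta'\|_2\le u\}.$$
Shrinking a segment shows that
$$\omega(\lambda u)\le\lambda\omega(u)\qquad\text{for }\lambda\ge1,\tag{2}$$
and hence that $\omega$ is subadditive.

**Theorem 1.** *For all $\delta\in(0,1)$ and $\epsilon\in(0,1]$,*
$$c(1-\delta)\mathcal R\ \vee\ \frac{\omega(2z_\delta)}2\ \le\ \mathcal M(\delta)\ \le\ (1+\epsilon)\,\omega(2z_\delta)+\frac{C\mathcal R}{\epsilon}.$$
*In particular, for $\delta\in(0,1/2]$,*
$$\mathcal M(\delta)\asymp\mathcal R+\omega\bigl(\sqrt{\log(1/\delta)}\bigr).$$
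*A single non-randomised, $\Theta$-valued estimator attains this order for all $\delta\in(0,1/2]$ simultaneously.*

**Remark.** When $\Theta=\mathbb R$, we have $\omega(u)=u$, $\mathcal R\asymp1$ and $\mathcal M(\delta)\le z_{\delta/2}$. Letting $\delta\to1$ and $\delta\to0$ shows that the order $1-\delta$ and the constant $1/2$ in the lower bound are optimal.

The coefficient $1+\epsilon$ cannot be replaced by a constant below 1, whatever multiple of $\mathcal R$ is added. To see this, let $d\ge2$, let $\Theta$ be the convex hull of $ae_1,\dots,ae_d$, and let $\|v\|=\|v\|_1+|\sum_jv_j|$. Then $\omega\le2a$ and $\mathcal R\le2d$. Averaging over $i$ gives $\max_i\|v-ae_i\|\ge2a(1-1/d)$ for every $v\in\mathbb R^d$. The $d$ Gaussian densities at the vertices have a positive minimum, so $\mathcal M(\delta)\ge2a(1-1/d)$ for small enough $\delta$. Now take $d$, and then $a$, large. We do not know whether $\mathcal M(\delta)\le\omega(2z_\delta)+C\mathcal R$ always holds.

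Theorem 1 also determines every moment of the loss.

**Corollary 2.** *For $k\ge1$, we have $\inf_{\hat\theta}\sup_{\theta\in\Theta}(\mathbb E_\theta\|\hat\theta-\theta\|^k)^{1/k}\asymp\mathcal R+\omega(\sqrt k)$.*

*Proof.* By Markov's inequality, the left-hand side is at least $\mathcal M(e^{-k})/e$. Conversely, by (2), the estimator in Theorem 1 has $(1-\delta)$th quantile at most $C\mathcal R+C\omega(\sqrt k)\{1+\sqrt{k^{-1}\log(2/\delta)}\}$ for every $\delta\in(0,1)$. Integrate its $k$th power over $\delta$. ∎

The upper bound has an analogue without convexity. Let $K\subseteq\mathbb R^d$ and $T:K\to\mathcal V$ be arbitrary. Write $\mathcal M_\sigma$ for the minimax quantile for estimating $T(\mu)$ from $Y\sim\mathsf N_d(\mu,\sigma^2I_d)$, where $\mu\in K$. Let $\tau_\sigma(\delta)$ be the supremum of
$$\inf\{\|T(\mu_0)-T(\mu_1)\|:\mu_0\in K_0,\ \mu_1\in K_1\}$$
over non-empty $K_0,K_1\subseteq K$ that cannot be tested against each other with both error probabilities at most $\delta$.

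**Proposition 3.** *For $\delta\in(0,1/4]$,*
$$\mathcal M_{\sigma/9}(\delta)\le3\mathcal M_\sigma(1/4)+\tau_\sigma(\delta)\le5\mathcal M_\sigma(\delta).$$

**Remark.** Composite hypotheses are needed here, as a standard detection problem shows (Ingster and Suslina, 2003). Let $K=\{0\}\cup\{-a,a\}^d$ with $a^2=10/\sqrt d$, and let $T(\mu)=\mathbb 1_{\{\mu\ne0\}}$. For large $d$, a chi-squared test gives $\mathcal M_1(1/4)=0$, and the Euclidean distance from $0$ to the rest of $K$ diverges. However, the uniform mixture over $\{-a,a\}^d$ has Kullback–Leibler divergence at most $d\log\cosh(a^2/\sigma^2)\le50/\sigma^4$ from the null. Hence $\mathcal M_\sigma(\delta)\ge1/2$ for some $\delta>0$ depending only on $\sigma$.

We turn to general convex models. Let $\mathcal P$ be a convex set of probability measures, dominated by a $\sigma$-finite measure, and let $\theta:\mathcal P\to\mathcal V$ be affine. Write $\mathcal M_n$ and $\mathcal R_n$ for the minimax quantile and risk based on $n$ independent observations from $P\in\mathcal P$, and let
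$$\omega_{\mathrm H}(u)=\sup\{\|\theta(P)-\theta(P')\|:P,P'\in\mathcal P,\ \mathrm H(P,P')\le u\}.$$
We call $\mathcal P$ *$L$-bounded* if there is $Q\in\mathcal P$ with $P\le LQ$ for all $P\in\mathcal P$. By convention, every model is $\infty$-bounded. With $t=\log(1/\delta)$, define
$$\Gamma(n,\delta,L)=1\vee\min\Bigl\{\frac t{\log(et)},\ \sqrt{\frac nt},\ \log^{1/3}(eL)\Bigr\}.$$

**Theorem 4.** *Let $n\in\mathbb N$, $\delta\in(0,1/4]$ and $L\in[1,\infty]$. If $\mathcal P$ is $L$-bounded, then*
$$\mathcal R_n+\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\ \lesssim\ \mathcal M_n(\delta)\ \lesssim\ \Gamma(n,\delta,L)\,\bigl\{\mathcal R_n+\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\bigr\}.$$
*Moreover, $\mathcal M_n(\delta)\lesssim\mathcal R_n\,t/\log(et)$. One non-randomised, $\Theta$-valued estimator attains these upper bounds for all $\delta\in(0,1/4]$.*

The lower bound requires neither localisation nor a finite $L$. The last inequality gains a factor of order $\log(et)$ over the bound given by standard aggregation. The next theorem shows that none of the three terms in $\Gamma$ can be improved.

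**Theorem 5.** *For all $n\in\mathbb N$, $\delta\in(0,1/4]$ and $L\in[2,\infty]$, there are an $L$-bounded convex model on a finite sample space and an affine parameter in some $(\mathbb R^N,\|\cdot\|_\infty)$ such that $0<\mathcal R_n<\infty$ and*
$$\mathcal M_n(\delta)\gtrsim\Gamma(n,\delta,L)\,\bigl\{\mathcal R_n+\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\bigr\}.$$

Maximising over $\delta$ and $L$, the worst ratio between the two sides of (1) at sample size $n\ge2$ is of order $(n/\log n)^{1/3}$.

## 3 Examples

Once the minimax risk is known, Theorems 1 and 4 reduce the calculation of minimax quantiles to that of a modulus. We illustrate this by extending two examples of MVS to all $p$-norms.

### 3.1 Isotonic regression

**Proposition 6.** *Let $\Theta=\{\theta\in[0,1]^n:\theta_1\le\dots\le\theta_n\}$, $Y\sim\mathsf N_n(\theta,I_n)$ and $\|\cdot\|=n^{-1/p}\|\cdot\|_p$, where $p\in[1,\infty)$. For $\delta\in(0,1/4]$,*
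$$\mathcal M(\delta)\asymp\mathcal R+\Bigl(\frac{\log(1/\delta)}n\wedge1\Bigr)^{1/(p\vee2)}.$$

*Proof.* Let $u\ge1$. A difference $v$ of two elements of $\Theta$ has $\|v\|_\infty\le1$. If also $\|v\|_2\le u$, then $\|v\|\le(u^2/n\wedge1)^{1/(p\vee2)}$. For $p\le2$, a constant vector attains this bound. For $p>2$, the indicator of the last $\lfloor u^2\rfloor\wedge n$ coordinates attains it up to a factor of 2. Apply Theorem 1. ∎

For $2\le p<3$, it is known that $\mathcal R\asymp_pn^{-1/3}$ (Zhang, 2002). The case $p=2$ recovers Proposition 16 of MVS.

### 3.2 Nonparametric density estimation

**Proposition 7.** *Let $\beta\in(0,1]$ and $p\in[1,\infty]$. Let $\mathcal P$ consist of the densities $f$ on $[0,1]$ with $|f(x)-f(y)|\le|x-y|^\beta$ for all $x,y$. For estimation of $f$ in $L_p$ norm and $\delta\in(0,1/4]$,*
$$\mathcal M_n(\delta)\asymp_\beta\mathcal R_n+\Bigl(\frac{\log(1/\delta)}n\wedge1\Bigr)^{\gamma},\qquad\text{where }\gamma=\frac12\wedge\frac{\beta+1/p}{2\beta+1}.$$

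*Proof.* The class is convex and contains the uniform density, and its members are bounded by 2. By Theorem 4 with $L=2$, it suffices to show that $\omega_{\mathrm H}(u)\asymp_\beta u^{2\gamma}$ for $u\le1$.

Let $v$ be a difference of two members at Hellinger distance at most $u$. Then $\|v\|_2\le2\sqrt2u$, which gives the upper bound for $p\le2$. Moreover, $|v|\ge\|v\|_\infty/2$ on an interval of length $(\|v\|_\infty/4)^{1/\beta}$, so $\|v\|_\infty\lesssim_\beta u^{2\beta/(2\beta+1)}$. For $p>2$, use $\|v\|_p\le\|v\|_2^{2/p}\|v\|_\infty^{1-2/p}$.

For the lower bound, fix a small non-zero Lipschitz function $\chi$ on $\mathbb R$, supported on $[0,1]$ and with integral zero. Compare the uniform density with $1+u\chi$ if $p\le2$. If $p>2$, compare it with $1+h^\beta\chi(\cdot/h)$, where $h=u^{2/(2\beta+1)}$. ∎

## 4 Proofs from Section 2

Fix an enumerated countable dense set $\mathcal D\subseteq\mathcal V$ such that $\mathcal D\cap\Theta$ is dense in $\Theta$. Whenever $r>\mathcal M(\delta)$, some estimator is within $r$ of $\theta$ with probability at least $1-\delta$ under every $P$. We say that it has *radius $r$ at level $\delta$*.

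Our first lemma shows that an estimator need only retain a small chance of success on every event that is not too rare.

**Lemma 8.** *Suppose that the data consist of independent parts $X'$ and $X''$. Let $r,w\ge0$ and $\alpha,\beta,\kappa\in(0,1)$, and assume the following.*

*(i) There is a randomised estimator $\tilde\theta$ based on $X'$ such that $\mathbb P(\|\tilde\theta-\theta\|\le r\mid B)\ge\kappa$ for every $P$ and every $B\in\sigma(X')$ with $\mathbb P(B)\ge\beta$.*

*(ii) For any two balls in $\mathcal V$ at distance greater than $w$, the hypotheses that $\theta$ lies in one or in the other can be tested using $X''$ with both error probabilities at most $\alpha$.*

*Let $N=\lceil\kappa^{-1}\log(1/\beta)\rceil$. If $N\alpha\le\beta<1/3$, then $\mathcal M(3\beta)\le3r+w$.*

*Proof.* The event $B=\{\mathbb P(\|\tilde\theta-\theta\|\le r\mid X')<\kappa\}$ has probability less than $\beta$, since otherwise it would contradict (i). Run $\tilde\theta$ on the same $X'$ a total of $N$ times, with independent randomisations. The probability that no run is within $r$ of $\theta$ is at most $\beta+(1-\kappa)^N\le2\beta$.

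Fix $s>r$, and move each output by at most $s-r$ to a candidate in $\mathcal D$. For each pair of candidates more than $2s+w$ apart, test the two balls of radius $s$ centred at them. Only countably many tests can arise, so this procedure is measurable. Return the first candidate that loses no test, or any candidate if there is none.

Condition on the list, and suppose that it contains $v_*$ with $\|v_*-\theta\|\le s$. With probability at least $1-N\alpha$, the candidate $v_*$ wins all of its tests. The output was then not tested against $v_*$, so it is within $3s+w$ of $\theta$. Let $s\downarrow r$. ∎

The second lemma removes both the randomisation and the dependence on $\delta$.

**Lemma 9.** *Suppose that $0<\mathcal M(\delta)<\infty$ for $\delta\le1/8$. There is a non-randomised, $\Theta$-valued estimator whose $(1-\delta)$th quantile is at most $10\mathcal M(\delta/8)$, for every $P$ and every $\delta\in(0,1)$. Its risk, and hence $\mathcal R$, is at most $80\int_0^{1/8}\mathcal M(\delta)\,d\delta$.*

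*Proof.* For $j\ge1$, let $\hat\theta_j$ have radius $r_j=2\mathcal M(2^{-j-2})$ at level $2^{-j-2}$. Call $v\in\mathcal D\cap\Theta$ *$j$-accepted* if $\mathbb P(\|\hat\theta_j-v\|\le2r_j\mid\text{data})>1/2$. Two $j$-accepted points are within $4r_j$ of each other. Take the least $j$ for which some point is $i$-accepted for all $i\ge j$, and return the first such point. If there is no such $j$, return a fixed point of $\Theta$.

Choose $v_*\in\mathcal D\cap\Theta$ within $r_1$ of $\theta$. By Markov's inequality, $v_*$ fails to be $i$-accepted with probability at most $2^{-i-1}$. Thus, with probability at least $1-2^{-j}$, it is $i$-accepted for all $i\ge j$. The output is then $j$-accepted, so it is within $5r_j$ of $\theta$. Given $\delta$, choose $j$ with $2^{-j}\le\delta<2^{-j+1}$. The risk bound follows by integrating the quantile function. ∎

In the Gaussian model, adding noise provides condition (i) of Lemma 8.

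**Lemma 10.** *Let $\epsilon\in(0,1]$ and $X'\sim\mathsf N_d(\mu,\varsigma^2I_d)$, where $0<\varsigma^2\le\epsilon\sigma^2/4$. Obtain $W\sim\mathsf N_d(\mu,\sigma^2I_d)$ by adding independent Gaussian noise to $X'$. If $F:\mathbb R^d\to[0,1]$ satisfies $\mathbb EF(W)\ge p$, and $B\in\sigma(X')$ has $\mathbb P(B)\ge\beta>0$, then $\mathbb E\{F(W)\mid B\}\ge p^2\beta^\epsilon$.*

*Proof.* The standardised versions of $W$ and $X'$ have correlation $\varsigma/\sigma$. Lemma 13 with $a=1/2$ and $b=1-\epsilon/2$ gives
$$\mathbb E\{F(W)\mathbb 1_B\}\ge\bigl(\mathbb E\sqrt{F(W)}\bigr)^2\,\mathbb P(B)^{1/b}\ge p^2\,\mathbb P(B)^{1+\epsilon}.\qquad∎$$

*Proof of Theorem 1.* **Step 1: the two-point bound.** For $\delta<1/2$, the total variation distance between $\mathsf N_d(\theta,I_d)$ and $\mathsf N_d(\theta',I_d)$ is below $1-2\delta$ exactly when $\|\theta-\theta'\|_2<2z_\delta$. Lemma 12 and (2) give $\mathcal M(\delta)\ge\omega(2z_\delta)/2$, which is trivial for $\delta\ge1/2$. Since $2z_{1/4}>1$,
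$$\omega(1)\le2\mathcal M(1/4)\le8\mathcal R.\tag{3}$$
Also $\omega(1)>0$ and $\mathcal R<\infty$, so Lemma 9 applies.

**Step 2: comparing two levels.** We claim that for $\delta,p\in(0,1)$ and $\epsilon\in(0,1]$,
$$\mathcal M(\delta)\le\frac9\epsilon\mathcal M(1-p)+\omega\Bigl((1+2\epsilon)\sqrt{8\log(1/\delta)}+C\sqrt{\log\tfrac e{\epsilon p}}\Bigr).\tag{4}$$
Let $\hat\theta$ have radius $r>\mathcal M(1-p)$ at level $1-p$. With an independent $Z\sim\mathsf N_d(0,I_d)$, put
$$X'=Y+\epsilon^{-1/2}Z,\qquad X''=Y-\epsilon^{1/2}Z.$$
These are independent and have mean $\theta$, with covariance matrices $(1+1/\epsilon)I_d$ and $(1+\epsilon)I_d$.

Let $\sigma=3/\epsilon$, and form $W\sim\mathsf N_d(\theta,\sigma^2I_d)$ from $X'$ as in Lemma 10. Fix $\theta_0\in\Theta$. The vector $\theta_0+(W-\theta_0)/\sigma$ has identity covariance, and its mean lies in $\Theta$ by convexity. Hence
$$\tilde\theta=\theta_0+\sigma\bigl\{\hat\theta\bigl(\theta_0+(W-\theta_0)/\sigma\bigr)-\theta_0\bigr\}$$
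is within $\sigma r$ of $\theta$ with probability at least $p$. Take $\beta=\delta/3$, and let $F(W)$ be the conditional probability of this event given $W$. Lemma 10 then gives condition (i) of Lemma 8, with radius $\sigma r$ and $\kappa=p^2\beta^\epsilon$. Since $\log x\le x^\epsilon/\epsilon$, we have $N\le2/(\epsilon p^2\beta^{2\epsilon})$.

Two balls at $\|\cdot\|$-distance greater than $\omega(u)$ meet $\Theta$ in convex sets at Euclidean distance at least $u$. By Lemma 14(a), condition (ii) holds with $w=\omega(u)$ and $\alpha=\exp\{-u^2/(8+8\epsilon)\}$. We have $N\alpha=\beta$ when
$$u^2=8(1+\epsilon)\log(N/\beta)\le8(1+2\epsilon)^2\log(1/\delta)+C\log\tfrac e{\epsilon p}.$$
Lemma 8 now yields (4) on letting $r\downarrow\mathcal M(1-p)$.

**Step 3: the upper bound.** For $z\ge0$, we have $1-\Phi(z)\ge\Phi'(z+1)$. It follows that $\sqrt{2\log(1/\delta)}\le z_\delta+3$ for all $\delta\in(0,1)$. Take $p=1/2$ in (4), and use (2), (3) and $\mathcal M(1/2)\le2\mathcal R$. This gives
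$$\mathcal M(\delta)\le(1+2\epsilon)\omega(2z_\delta)+C\mathcal R/\epsilon.$$
Replace $\epsilon$ with $\epsilon/2$.

**Step 4: from risk to quantile.** Take $\epsilon=1$ in (4) and integrate over $\delta$. By (2) and Lemma 9, for every $p\in(0,1)$,
$$\mathcal R\lesssim\mathcal M(1-p)+\omega(1)\sqrt{\log(e/p)}.\tag{5}$$
Now put $p=1-\delta$, and let $\hat\theta$ have radius $r>\mathcal M(\delta)$ at level $\delta$. Choose $\theta_0,\theta_1\in\Theta$ such that $v=\theta_1-\theta_0$ has $\|v\|_2\le1$ and $w:=\|v\|\ge\omega(1)/2$. For $x\in[0,1]$, let
$$\vartheta_x=(\theta+\theta_0+xv)/2\in\Theta.$$
By adding noise to $(Y+\theta_0)/2$, we can generate $V\sim\mathsf N_d(\vartheta_0,\,I_d+vv^\top/\|v\|_2^2)$. With $s=x\|v\|_2/2\le1/2$, the density of $\mathsf N_d(\vartheta_x,I_d)$ relative to the law of $V$ is at most
$$\sup_{y\in\mathbb R}\sqrt2\,e^{y^2/4-(y-s)^2/2}=\sqrt2\,e^{s^2/2}<2.$$
Each event $A_x=\{\|\hat\theta(V)-\vartheta_x\|\le r\}$ therefore has probability at least $p/2$.

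We can choose $m=\lceil w/(4r)\rceil$ values of $x\in[0,1]$ whose mutual distances exceed $4r/w$. The corresponding events are disjoint, so $mp/2\le1$. On their union, $2\hat\theta(V)-\theta_0$ is within $2r+w$ of $\theta$. Thus $p'=mp/4\le1/2$ satisfies $\mathcal M(1-p')\le2r+w$. Applying (5) at $p'$ gives
$$\mathcal R\lesssim r+w\sqrt{\log(e/p')}\lesssim r+\frac w{p'}\le r+\frac{16r}p.$$
This proves that $\mathcal M(\delta)\gtrsim(1-\delta)\mathcal R$.

Finally, $z_\delta\le\sqrt{2\log(1/\delta)}\le z_\delta+3$, so the second display of the theorem follows from the first, together with (2) and (3). Lemma 9 supplies the single estimator. ∎

*Proof of Proposition 3.* An estimator with radius $r$ at level $\delta$ gives a test between any $K_0,K_1$ whose images are more than $2r$ apart. Hence $\tau_\sigma(\delta)\le2\mathcal M_\sigma(\delta)$, which proves the second inequality.

By sufficiency, one observation at noise level $\sigma/9$ can be converted into 81 independent observations at noise level $\sigma$. Let $X'$ be the average of four of them, and let $\beta=\delta/3$. Lemma 10 with $\epsilon=1$ gives condition (i) of Lemma 8 for any $r>\mathcal M_\sigma(1/4)$, with $\kappa=9\beta/16$. Thus $N\le4/\beta^2$.

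For condition (ii) with $w=\tau_\sigma(\delta)$, apply a test with error probabilities at most $\delta$ to each of 71 further observations, and take a majority vote. We have
$$4\delta(1-\delta)\le\delta^{1/5}\qquad\text{for }\delta\le1/4.\tag{6}$$
By the Chernoff bound, the vote errs with probability at most $\{4\delta(1-\delta)\}^{71/2}\le\delta^7$. Since $N\delta^7\le36\delta^5\le\beta$, Lemma 8 applies. ∎

We now work in the setting of Theorem 4. The next lemma shows that, at a proportional cost in accuracy, we may reduce the sample size and the error probability *at the same time*. This is the source of the factor $\log(et)$.

**Lemma 11.** *For integers $1\le m\le n$,*
$$\mathcal M_m\Bigl(\frac m{4n}\Bigr)\le1445\,\frac nm\,\mathcal M_n(1/4).$$

*Proof.* Let $\hat\theta$ be based on $n$ observations and have radius $r>\mathcal M_n(1/4)$ at level $1/4$. Put $g=\lceil288n/m\rceil$. For each $P\in\mathcal P$, fix $v(P)\in\mathcal D$ within $gr$ of $\theta(P)$.

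Let $\nu$ be the dominating measure. Let $\mathcal K$ be the set of families $\Psi=(\Psi_v)_{v\in\mathcal D}$ in $L^\infty(\nu^{\otimes m})$ such that, almost everywhere,
$$0\le\Psi_v\le1,\qquad\text{and}\qquad\Psi_v+\Psi_{v'}\le1\ \text{ whenever }\|v-v'\|>4gr.$$
This set is convex, and it is compact in the product of the weak\* topologies. We claim that for every finitely supported prior $\pi$ on $\mathcal P$, some $\Psi\in\mathcal K$ satisfies
$$\int P^{\otimes m}\Psi_{v(P)}\,d\pi(P)\ge1-\frac{36}g.\tag{7}$$

Let $W_1,\dots,W_g$ be independent, where $W_j$ consists of $P_j\sim\pi$ and a sample of size $n$ from $P_j$. Build a new sample of size $n$ by repeatedly choosing $j\in[g]$ uniformly and taking the next unused observation from $W_j$. Given $P_1,\dots,P_g$, this is an independent sample from $\bar P=g^{-1}\sum_jP_j\in\mathcal P$. Apply $\hat\theta$ to it. The event $E=\{\|\hat\theta-\theta(\bar P)\|\le r\}$ has probability at least $3/4$.

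The variables $h_j=\mathbb P(E\mid W_j)$ are independent and identically distributed. Bessel's inequality gives $g\operatorname{Var}(h_1)\le\operatorname{Var}(\mathbb 1_E)\le1/4$. By Chebyshev's inequality,
$$\mathbb P(h_1<2/3)\le36/g.$$

Suppose that we see only the vector $x$ of the first $m$ observations in $W_1$. We can simulate $W_2,\dots,W_g$ and the random choices. Unless $j=1$ is chosen more than $m$ times, we can then compute
$$\tilde\theta=g\hat\theta-\sum_{j\ge2}\theta(P_j).$$
Otherwise, set $\tilde\theta=0$. This exceptional event is independent of $W_1$ and has probability at most $n/(gm)\le1/288$. Outside it, $E$ implies that $\|\tilde\theta-\theta(P_1)\|\le gr$, because $\theta$ is affine.

Let $\Psi_v(x)$ be the indicator that $\mathbb P(\|\tilde\theta-v\|\le2gr\mid x)>1/2$. Then $\Psi\in\mathcal K$, and $\Psi_{v(P_1)}(x)=1$ whenever $h_1\ge2/3$. This proves (7).

The left-hand side of (7) is affine in $\pi$, and is affine and continuous in $\Psi$ on the compact convex set $\mathcal K$. By the minimax theorem (Fan, 1953), a single $\Psi\in\mathcal K$ satisfies $P^{\otimes m}\Psi_{v(P)}\ge1-36/g$ for every $P$. Return the first $v\in\mathcal D$ with $\Psi_v(x)>1/2$, or $0$ if there is none. With probability at least $1-72/g\ge1-m/(4n)$, we have $\Psi_{v(P)}(x)>1/2$. The output is then within $4gr$ of $v(P)$, and so within $5gr\le1445rn/m$ of $\theta(P)$. ∎

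*Proof of Theorem 4.* **Step 1: the modulus.** We use a standard property of convex models (cf. Polyanskiy and Wu, 2021). For $P,P'\in\mathcal P$ and $s\in(0,1]$, let $P_\pm=\{P+P'\pm s(P-P')\}/2\in\mathcal P$. Then $\theta(P_+)-\theta(P_-)=s\{\theta(P)-\theta(P')\}$, and
$$\mathrm H^2(P_+,P_-)\le s^2\int\frac{(dP-dP')^2}{dP+dP'}\le2s^2\mathrm H^2(P,P').$$
Consequently,
$$\omega_{\mathrm H}(\lambda u)\le\sqrt2\lambda\,\omega_{\mathrm H}(u)\qquad\text{for }\lambda\ge1.\tag{8}$$
If $\mathrm H^2(P,P')\le u^2=(t/n\wedge1)/12$, then by (6),
$$\mathrm{TV}^2(P^{\otimes n},P'^{\otimes n})\le1-(1-u^2/2)^{2n}\le1-\delta^{1/6}<(1-2\delta)^2.$$
The diameter of $\Theta$ is $D=\omega_{\mathrm H}(\sqrt2)$, and $\omega_{\mathrm H}$ is constant beyond $\sqrt2$. Lemma 12 and (8) therefore give
$$\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\lesssim\mathcal M_n(\delta)\le D\lesssim\bigl(1\vee\sqrt{n/t}\bigr)\,\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr).\tag{9}$$
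If $D=\infty$, then all quantities in the theorem are infinite, so assume that $D<\infty$. Taking $\delta=1/4$ in (9) shows that $D\lesssim\sqrt n\,\mathcal M_n(1/4)$.

**Step 2: the factor $t/\log(et)$ and the lower bound.** Let $k=\lceil4t/\log(et)\rceil$. Then $\log k\ge\frac12\log(et)$, so $k^{-k/2}\le\delta$.

If $k\le n$, take $k$ disjoint blocks of size $m=\lfloor n/k\rfloor\ge n/(2k)$. By Lemma 11, each block yields an estimator with radius $r\lesssim k\mathcal M_n(1/4)$ at level $1/(4k)$. The probability that at least half of them fail is at most $2^k(4k)^{-k/2}\le\delta$. Return a block estimate that is within $2r$ of more than half of the block estimates. When fewer than half fail, such an estimate exists and is within $3r$ of $\theta$.

If $k>n$, use $\mathcal M_n(\delta)\le D\lesssim\sqrt n\,\mathcal M_n(1/4)$ instead. In both cases,
$$\mathcal M_n(\delta)\lesssim\frac t{\log(et)}\,\mathcal M_n(1/4).\tag{10}$$
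Integrating (10) and applying Lemma 9, we find that
$$\mathcal R_n\lesssim\mathcal M_n(1/4)\le4\mathcal R_n.\tag{11}$$
Together with (9), this proves the lower bound. It also shows that (10) is the asserted bound in terms of $\mathcal R_n$ alone.

**Step 3: the factor $\log^{1/3}(eL)$.** Suppose that $L<\infty$, and write $\ell=\log(eL)$. By (9) and (10), we may assume that $n\ge2$ and $t\ge\ell^{1/3}$. Let $X'$ consist of the first $m=\lfloor n/2\rfloor$ observations, and $X''$ of the rest. By Lemma 11, there is an estimator $\hat\theta$ based on $m$ observations with radius $r\lesssim\mathcal R_n$ at level $1/4$.

Put $\eta=\ell^{-1/3}/8\in[e^{-3\ell},1/8]$. Form $\tilde X$ from $X'$ by keeping each coordinate with probability $\eta$, and otherwise replacing it with a draw from $Q$, all independently. Then $\tilde X$ is a sample from $\eta P+(1-\eta)Q\in\mathcal P$. Hence
$$\tilde\theta=\theta(Q)+\{\hat\theta(\tilde X)-\theta(Q)\}/\eta$$
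is within $r/\eta$ of $\theta(P)$ with probability at least $3/4$.

Take $\beta=\delta/3$. Apply Lemma 15, with $F(\tilde X)$ the conditional probability of this event given $\tilde X$, and with $G(X')=\mathbb 1_B$. As $F^b\ge F$, condition (i) of Lemma 8 holds with radius $r/\eta$ and
$$\kappa=(3/4)^{6\ell}\beta^{24\eta\ell}.$$
It follows that $\log(N/\beta)\lesssim\ell+(1+\eta\ell)t\lesssim\ell^{2/3}t$.

Preimages of balls under $\theta$ are convex. By Lemma 14(b), condition (ii) holds with $w=\omega_{\mathrm H}(u)$ and $\alpha=e^{-nu^2/4}$. Take $u^2=4\log(N/\beta)/n$. Lemma 8 and (8) give
$$\mathcal M_n(\delta)\le3r/\eta+\omega_{\mathrm H}(u)\lesssim\ell^{1/3}\bigl\{\mathcal R_n+\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\bigr\}.$$
Combining this with (9) and (10) proves the upper bound. The single estimator comes from Lemma 9, since replacing $\delta$ with $\delta/8$ changes the bounds only by constant factors. ∎

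The construction for Theorem 5 mixes two kinds of observation. *Coarse* observations allow any specified coordinate of the parameter to be estimated well, but cannot locate the large coordinates. *Fine* observations can locate them, but are so rare that with probability greater than $\delta$ none is seen.

*Proof of Theorem 5.* If $L=\infty$, replace it with a finite value large enough to leave $\Gamma$ unchanged. Write $g=\Gamma(n,\delta,L)$. If $g<32$, the Bernoulli family with its mean is 2-bounded, and the lower bound in Theorem 4 suffices. So assume that $g\ge32$, in which case
$$g\log(et)\le t,\qquad tg^2\le n,\qquad g^3\le\log(eL).$$
Define
$$s=\lceil t/g\rceil\le\frac{2t}g,\qquad q=\lfloor L\rfloor,\qquad N=q^s,\qquad a=\frac t{8n},\qquad b=\frac{tg^2}{16n}.$$

**The model.** Let $\Theta=\{\theta\in[0,1]^N:\sum_i\theta_i\le1\}$. Under $P_\theta$, an observation is fine with probability $a$, coarse with probability $b$, and blank otherwise. Its type is recorded.

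To generate a fine observation, draw a hidden index $I$, equal to $i\in[N]$ with probability $\theta_i$ and to $0$ with the remaining probability. Independently, draw a uniformly random function $h:[N]\to[q]$. Report $(h,y)$, where $y=h(I)$ if $I\ne0$, and $y$ is independent and uniform on $[q]$ if $I=0$. A coarse observation is generated in the same way, with 2 in place of $q$.

The map $\theta\mapsto P_\theta$ is affine, and $P_\theta\le qP_0$, so the model is convex and $L$-bounded. Let $\phi_i$ equal $2\cdot\mathbb 1_{\{h(i)=y\}}-1$ on coarse observations, and zero otherwise. Then
$$P_\theta\phi_i=b\theta_i,\qquad P_\theta\phi_i^2=b.$$
In particular, $\theta$ is a well-defined affine parameter.

**The modulus.** By Cauchy–Schwarz, $b|\theta_i-\theta_i'|\le2\sqrt b\,\mathrm H(P_\theta,P_{\theta'})$ for each $i$. Hence $\omega_{\mathrm H}(\sqrt{t/n})\le8/g$.

**The risk.** Suppose that we have $2n$ observations. Among the first $n$, let $C_i$ count the fine observations with $h(i)=y$, and let $S=\{i:C_i\ge s\}$. The count $C_i$ is binomial, with mean
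$$\lambda_i=\frac t8\Bigl(\theta_i+\frac{1-\theta_i}q\Bigr).$$
If $\theta_i\ge64/g$, then $\lambda_i\ge8t/g\ge2s$. The Chernoff bound then gives $\mathbb P(i\notin S)\le e^{-\lambda_i/8}\le e^{-t/g}\le1/g$. There are at most $g/64$ such indices, so $S$ contains all of them with probability at least $11/12$.

For every $i$, we also have
$$\mathbb P(i\in S)\le(e\lambda_i/s)^s\le\{eg(\theta_i+1/q)/8\}^s\le g^s(\theta_i^s+q^{-s}).$$
Thus $\mathbb E|S|\le2g^s\le2e^t$, and $|S|\le24e^t$ with probability at least $11/12$.

For $i\in S$, let $\hat\theta_i$ be the average of $\phi_i/b$ over the second $n$ observations. For $i\notin S$, let $\hat\theta_i=0$. Conditionally on $S$, Bernstein's inequality gives, for $i\in S$,
$$\mathbb P(|\hat\theta_i-\theta_i|>32/g)\le2\exp\{-nb(32/g)^2/4\}=2e^{-16t}.$$
Since $48e^{-15t}\le1/12$, a union bound shows that $\mathcal M_{2n}(1/4)\le64/g$. By (11) and Lemma 11,
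$$\mathcal R_n\lesssim\mathcal M_n(1/4)\lesssim\mathcal M_{2n}(1/4)\lesssim1/g.$$

**The quantile.** Let $\theta$ be uniform on the standard basis vectors $e_1,\dots,e_N$. The event that a sample of size $n$ contains no fine observation is independent of $\theta$, and has probability $(1-a)^n\ge e^{-t/4}$. Conditionally on this event, the Kullback–Leibler divergence of $P_{e_i}^{\otimes n}$ from $P_0^{\otimes n}$ is
$$\frac{nb\log2}{1-a}\le\frac{tg^2\log2}8.$$
On the other hand, $\log q\ge\frac12\log(eL)\ge g^3/2$, so $\log N\ge tg^2/2$.

By Fano's inequality, every estimator has $\ell_\infty$ error at least $1/2$ with conditional probability at least $1/2$. Since $e^{-t/4}/2>e^{-t}=\delta$, we conclude that
$$\mathcal M_n(\delta)\ge\frac12\gtrsim g\bigl\{\mathcal R_n+\omega_{\mathrm H}\bigl(\sqrt{t/n}\bigr)\bigr\}.\qquad∎$$

## A Standard tools

**Lemma 12** (MVS, Theorem 4 and Lemma 5). *Let $\delta<1/2$. If two laws of the data, with parameters $\theta$ and $\theta'$, are at total variation distance less than $1-2\delta$, then $\mathcal M(\delta)\ge\|\theta-\theta'\|/2$.*

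This also holds for randomised, $\mathcal V$-valued estimators, since a smaller radius would give a test with both error probabilities at most $\delta$.

**Lemma 13** (Borell, 1982). *Let $U,V$ be jointly Gaussian, each distributed as $\mathsf N_d(0,I_d)$, with cross-covariance $\rho I_d$, where $\rho\in[0,1)$. Let $a,b\in(0,1)$ satisfy $(1-a)(1-b)\ge\rho^2$. For measurable $F,G\ge0$,*
$$\mathbb E\{F(U)G(V)\}\ge\{\mathbb EF(U)^a\}^{1/a}\{\mathbb EG(V)^b\}^{1/b}.$$

**Lemma 14.** *(a) Two convex sets of means at Euclidean distance at least $u>0$ can be tested, using one observation from $\mathsf N_d(\theta,\sigma^2I_d)$, with both error probabilities at most $e^{-u^2/(8\sigma^2)}$.*

*(b) Two dominated convex sets of probability measures at Hellinger distance at least $u>0$ can be tested, using $k$ independent observations, with both error probabilities at most $e^{-ku^2/2}$.*

Part (a) follows by separating the sets with a slab of width $u$. For part (b), see Le Cam (1986, Section 16.4).

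## B An auxiliary lemma

The following reverse hypercontractive inequality is in the spirit of Mossel, Oleszkiewicz and Sen (2013). We need its exponents to depend only logarithmically on $L$.

**Lemma 15.** *Let $P\le LQ$ be probability measures, let $\ell=\log(eL)$, and let $\eta\in[e^{-3\ell},1/8]$. Let $X\sim P^{\otimes m}$. Obtain $\tilde X$ by independently keeping each coordinate with probability $\eta$, and otherwise replacing it with a draw from $Q$. Put $b=1/(6\ell)$ and $q=1/(1+24\eta\ell)$. For bounded measurable $F,G\ge0$,*
$$\mathbb E\{F(\tilde X)G(X)\}\ge\{\mathbb EF(\tilde X)^b\}^{1/b}\{\mathbb EG(X)^q\}^{1/q}.$$

*Proof.* It suffices to treat $m=1$. Indeed, we can apply that case to the last coordinate, conditionally on the others, and then use induction on the resulting partial norms.

If $QF=0$, then $PF=0$ and there is nothing to prove. So normalise $F$ to have $QF=1$. Then $\mathbb E\{F(\tilde X)\mid X\}=U(X)$, where $U=1-\eta+\eta F$. Put $a=b/(4\eta)$, so that $q=a/(1+a)$. Hölder's inequality gives $P(UG)\ge(PU^{-a})^{-1/a}(PG^q)^{1/q}$. It remains to show that
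$$\frac1a\log PU^{-a}+\frac1b\log\bigl\{\eta PF^b+(1-\eta)QF^b\bigr\}\le0.\tag{12}$$
For $x\ge0$, define
$$\varphi(x)=\frac{(1-\eta+\eta x)^{-a}-1}a+\eta\,\frac{x^b-1}b,\qquad\psi(x)=x-1-\frac{x^b-1}b\ge0.$$
Since $\log y\le y-1$ and $QF=1$, the left-hand side of (12) is at most
$$P\varphi(F)-(1-\eta)Q\psi(F)\le P\Bigl\{\varphi(F)-\frac{1-\eta}L\psi(F)\Bigr\}.$$
We prove that $\varphi\le(1-\eta)\psi/L$ pointwise.

The derivative $\varphi'(e^y)$ has the same sign as
$$\zeta(y)=(1+a)\log(1-\eta+\eta e^y)-(1-b)y.$$
The function $\zeta$ is convex, with $\zeta(0)=0$ and $\zeta'(0)=\eta+5b/4-1<0$. Hence $\varphi$ increases on $[0,1]$ to $\varphi(1)=0$. On $[1,\infty)$ it first decreases and then increases.

Let $x_1=e^{1/b}$. Since $\eta\ge e^{-1/(2b)}$, we have $(\eta x_1)^{-a}\le e^{-1/(8\eta)}\le e^{-1}$. Therefore
$$a\varphi(x_1)\le e^{-1}-1+\frac{e-1}4<0,$$
and so $\varphi\le0$ on $[0,x_1]$.

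For $x\ge x_1$, we have $bx^{1-b}\ge be^{1/b-1}\ge e^{1/(2b)-1}=e^2L^3\ge1+L$. It follows that $\psi(x)\ge x-x^b/b\ge Lx^b/b$, and hence
$$\varphi(x)\le\frac{\eta x^b}b\le\frac{1-\eta}L\psi(x).$$
This proves (12). ∎
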